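\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\probbox}[3]{\begin{center}\fbox{\begin{minipage}{14cm}
\vspace{1mm}{\bf #1}\par\vspace{2mm}
{\bf Input:} #2\par\vspace{2mm}
{\bf Question:} #3\vspace{1mm}
\end{minipage}}\end{center}}

\title{Short hardness proofs for connectivity problems involving arc-reversals or deorientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen, H\"orsch and Kriesell proved that it is NP-hard to find the smallest number of arcs whose reversal makes a digraph 2-strong. Their reduction is built on top of an earlier one for orientations of mixed graphs. We give a short direct reduction from SAT that uses three vertices per occurrence of a literal and needs no result on connectivity or orientations.

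The same reduction shows that, for every $\ell\geq 2$, it is NP-hard to find the smallest number of arcs whose deorientation makes a digraph $\ell$-strong. Those authors proved this for $\ell\geq 3$ by a separate construction and left $\ell=2$ open. Independently of this, we give a short proof of their third hardness theorem, on making a graph 4-edge-connected by doubling edges.
\end{abstract}
\noindent{\bf Keywords:} Arc-reversal, deorientation, partial orientation, vertex-connectivity, NP-hardness

\section{Introduction}
Our notation is that of \cite{BG}. Parallel edges and arcs are permitted unless we say otherwise, and loops are not. A digraph is {\bf $\mathbf{k}$-strong} if it has at least $k+1$ vertices and stays strong whenever fewer than $k$ vertices are deleted. It is {\bf $\mathbf{k}$-arc-strong} if it stays strong whenever fewer than $k$ arcs are deleted. A {\bf digon} is a pair of opposite arcs. A mixed graph has one of these connectivity properties if the digraph obtained by replacing each of its edges by a digon has it.

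How many arcs of a digraph must be reversed to reach a prescribed connectivity? For arc-connectivity, and hence for strong connectivity, the answer can be computed in polynomial time by means of submodular flows \cite{EG}. For $k$-strong connectivity with $k\geq 3$, Durand de Gevigney \cite{DdG} showed that even the existence of a suitable orientation is NP-hard to decide. For $k=2$, existence can be tested efficiently, thanks to Thomassen.

\begin{theorem}\cite{T}\label{thm:thomassen}
Let $G$ be a graph on at least three vertices. Then $G$ has a 2-strong orientation exactly when $G$ is 4-edge-connected and the deletion of any one vertex leaves a 2-edge-connected graph.
\end{theorem}

Bang-Jensen, H\"orsch and Kriesell \cite[Theorem 2.2]{BHK} showed that minimizing the number of reversals is nevertheless NP-hard for $k=2$. Their proof, the only one we know of, has two stages. The first is the reduction of H\"orsch and Szigeti \cite{HS} from monotone not-all-equal 3-SAT to an orientation problem for mixed graphs. The second turns the mixed graph into a digraph: vertices are expanded into complete digraphs, and every arc is protected against reversal by a gadget, called a rocket, whose size grows with the instance.

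In Section \ref{sec:reverse} we prove this theorem in a single stage, assuming only the NP-hardness of SAT. No arc has to be protected, because a counting argument shows that the budget can be spent in only two ways on each variable. Our digraph is also chosen so that the arcs we reverse are of no use in their original direction, which makes its 2-strong connectivity easy to check.

Several ingredients have precedents. A small highly connected core together with one cycle per variable is used in \cite{HS}, where the reduction is in turn inspired by \cite{DdG}. A ring with two perfect matchings is a classical way to encode a truth value, see the treatment of 3-dimensional matching in \cite{GJ}. Closest to our construction is the reduction for 3-strong deorientations in \cite[Section 4.1]{BHK}, from which we take the idea of a digon $\{p,q\}$ that gives rise to the two nested deficient sets $\{p\}$ and $\{p,q\}$. There, the vertex from which the digon is entered is a clause vertex and serves two digons, so it already has two out-neighbours. Here each digon is entered from a vertex of its own. This vertex is deficient for 2-strong connectivity, and we use it to link consecutive digons.

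The remaining two sections are not needed for the main theorem. In Section \ref{sec:partial} we give a short proof of the hardness results of \cite{BHK} on doubling edges and on partial orientations. In Section \ref{sec:deor} we observe that the reduction of Section \ref{sec:reverse} also proves their theorem on deorientations and settles the case they left open.

\section{Arc reversals}\label{sec:reverse}
For a digraph $D$ and $F\subseteq A(D)$, let $\overleftarrow{F}$ consist of one arc $vu$ for each arc $uv\in F$. {\bf Reversing} $F$ yields the digraph $D-F+\overleftarrow{F}$, which is a spanning subdigraph of $D+\overleftarrow{F}$. The problem of this section is the following.

\probbox{Minimum 2-Strong Arc Reversal (M2SAR)}{A digraph $D$ and an integer $k$.}{Is $D-F+\overleftarrow{F}$ 2-strong for some $F\subseteq A(D)$ with $|F|\leq k$?}

\begin{theorem}\label{thm:main}
M2SAR is NP-hard, even for digraphs without parallel arcs. In particular, computing the smallest number of arc reversals that make a digraph 2-strong is NP-hard.
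\end{theorem}

We build the digraph in Section \ref{sec:construction} and prove the two directions of the reduction in Section \ref{sec:reduction}.

\subsection{The construction}\label{sec:construction}
We reduce from SAT, which is NP-hard \cite{C}. Let $\Phi$ be a formula in conjunctive normal form with at least one variable. We may assume that, for every variable $x$, the literals $x$ and $\bar x$ occur equally often. Indeed, we can add the clause $x\vee\bar x$ and repeat one of its two literals as often as necessary.

Let $I$ be the set of all occurrences of literals in $\Phi$, let $n=|I|$, and let $C(i)$ be the clause in which the occurrence $i$ lies. Arrange the occurrences of each variable $x$ in a cyclic order in which $x$ and $\bar x$ alternate. We write $i^+$ and $i^-$ for the successor and the predecessor of $i$ in this order. Note that $i^+\neq i$.

The vertex set of $D$ is the disjoint union of $\{r,s\}$ and the sets
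\[
P=\{p_i,q_i: i\in I\}\qquad\text{and}\qquad N=\{v_i:i\in I\}\cup\{z_C: C\text{ is a clause of }\Phi\}.
\]
The arcs of $D$ are the following, see Figure \ref{fig:D}:
\begin{itemize}
\item the digon on $\{r,s\}$, all arcs from $P$ to $\{r,s\}$ and all arcs from $\{r,s\}$ to $N$,
\item the arc $z_Cr$ for every clause $C$,
\item the arc $v_iq_i$ and the digon on $\{p_i,q_i\}$ for every $i\in I$,
\item the arcs $p_iz_{C(i)}$, $p_iv_i$ and $q_iv_{i^+}$ for every $i\in I$.
\end{itemize}
Finally, let $k=3n/2$, which is an integer. The digraph $D$ has no parallel arcs and can be built in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,every node/.style={inner sep=2pt}]
\node (a) at (-1.7,0) {$\cdots$};
\node (v) at (0,0) {$v_i$};
\node (q) at (2,0) {$q_i$};
\node (p) at (1,1.3) {$p_i$};
\node (z) at (1,2.6) {$z_{C(i)}$};
\node (vv) at (4,0) {$v_{i^+}$};
\node (qq) at (6,0) {$q_{i^+}$};
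\node (pp) at (5,1.3) {$p_{i^+}$};
\node (zz) at (5,2.6) {$z_{C(i^+)}$};
\node (b) at (7.7,0) {$\cdots$};
\draw[->] (v)--(q);
\draw[->] (vv)--(qq);
\draw[->] (p) to[bend left=15] (q);
\draw[->] (q) to[bend left=15] (p);
\draw[->] (pp) to[bend left=15] (qq);
\draw[->] (qq) to[bend left=15] (pp);
\draw[->,dashed] (a)--(v);
\draw[->,dashed] (p)--(v);
\draw[->,dashed] (p)--(z);
\draw[->,dashed] (q)--(vv);
\draw[->,dashed] (pp)--(vv);
\draw[->,dashed] (pp)--(zz);
\draw[->,dashed] (qq)--(b);
\end{tikzpicture}
\caption{Two consecutive occurrences of a variable, with $r$ and $s$ left out. The arcs from $P$ to $N$ are dashed.}\label{fig:D}
\end{figure}

\subsection{The reduction}\label{sec:reduction}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $D$ can be made 2-strong by reversing $k$ arcs.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. For every true occurrence $i$ reverse $p_iz_{C(i)}$, and for every false occurrence $i$ reverse $p_iv_i$ and $q_iv_{i^+}$. True and false occurrences alternate, so we have reversed $n/2+2\cdot n/2=k$ arcs. The resulting digraph $D'$ has two properties.
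\begin{enumerate}[(a)]
\item \emph{Every vertex of $N$ has two out-neighbours in $P\cup\{r\}$.} For $z_C$, take $r$ and $p_i$, where $i$ is a true occurrence in $C$. For $v_i$, take $q_i$ and $p_i$ if $i$ is false. If $i$ is true, then $i^-$ is false, and we take $q_i$ and $q_{i^-}$.
\item \emph{For every $i\in I$, there are two vertex-disjoint arcs from $N$ to $\{p_i,q_i\}$.} Take $z_{C(i)}p_i$ and $v_iq_i$ if $i$ is true, and $v_ip_i$ and $v_{i^+}q_i$ if $i$ is false.
\end{enumerate}
Now delete any vertex $y$ from $D'$. The set $K=\{r,s\}-y$ is nonempty and induces a strong subdigraph. Every vertex of $P-y$ has an arc to $K$, so by (a) every vertex of $N-y$ can reach $K$ as well. Every vertex of $N-y$ has an arc from $K$, so by (b) and the digons on the sets $\{p_i,q_i\}$, every vertex of $P-y$ can be reached from $K$ as well. Hence $D'-y$ is strong.
\end{proof}

For the converse we need not even delete the arcs that are reversed.

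\begin{lemma}\label{lem:no}
If $D+\overleftarrow{F}$ is 2-strong for some $F\subseteq A(D)$ with $|F|\leq k$, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $i\in I$. In $D$, the only out-neighbour of $v_i$ is $q_i$. As $(D+\overleftarrow{F})-q_i$ is strong, $F$ contains an arc of $D-q_i$ entering $v_i$. Likewise, the only in-neighbour of $p_i$ is $q_i$, so $F$ contains an arc of $D-q_i$ leaving $p_i$. Finally, the only arc of $D$ entering $\{p_i,q_i\}$ comes from $v_i$, so $F$ contains an arc of $D-v_i$ leaving $\{p_i,q_i\}$. In other words, $F$ meets each of the sets
\begin{align*}
A_i^1&=\{q_{i^-}v_i,\ p_iv_i,\ rv_i,\ sv_i\},\\
A_i^2&=\{p_iv_i,\ p_iz_{C(i)},\ p_ir,\ p_is\},\\
A_i^3&=\{p_iz_{C(i)},\ p_ir,\ p_is,\ q_iv_{i^+},\ q_ir,\ q_is\}.
\end{align*}
The sets that belong to one variable form a ring
\[
\ldots,\ A_i^1,\ A_i^2,\ A_i^3,\ A_{i^+}^1,\ A_{i^+}^2,\ A_{i^+}^3,\ \ldots
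\]
No arc lies in three of the $3n$ sets, and two of the sets intersect only if they are consecutive in a ring. Since $|F|\leq 3n/2$, it follows that every arc of $F$ lies in exactly two of the sets and that every set contains exactly one arc of $F$. Thus $F$ partitions every ring into pairs of consecutive sets.

Call $i$ {\bf selected} if $A_i^2$ is paired with its successor $A_i^3$. Along a ring, the sets are paired alternately with their successor and with their predecessor. As $A_{i^+}^2$ comes three steps after $A_i^2$, exactly one of $i$ and $i^+$ is selected. Hence the selected occurrences of a variable are precisely the occurrences of one of its two literals. We make this literal true.

Let $C$ be a clause. The only out-neighbour of $z_C$ in $D$ is $r$, so $F$ contains an arc of $D-r$ entering $z_C$. This arc is not $sz_C$, which lies in none of the $3n$ sets. It is therefore $p_iz_C$ for some occurrence $i$ in $C$. This arc lies in $A_i^2\cap A_i^3$, so $i$ is selected and $C$ is satisfied.
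\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $D-F+\overleftarrow{F}$ is 2-strong, then so is $D+\overleftarrow{F}$. Lemmas \ref{lem:yes} and \ref{lem:no} therefore show that $(D,k)$ is a positive instance of M2SAR if and only if $\Phi$ is satisfiable.
\end{proof}

\section{Partial orientations}\label{sec:partial}
A {\bf partial orientation} of a graph arises by orienting any subset of its edges. In \cite{BHK}, the search for a well connected partial orientation with many arcs is related to the following problem, in which {\bf doubling} an edge means adding a parallel copy of it.

\probbox{4 Edge-Doubling Augmentation (4EDA)}{An integer $k$ and a graph $H$ in which the deletion of any one vertex leaves a 2-edge-connected graph.}{Is there a set of at most $k$ edges whose doubling makes $H$ 4-edge-connected?}

\begin{theorem}\label{thm:4eda}
4EDA is NP-hard, even for simple 3-connected graphs.
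\end{theorem}

The hardness of 4EDA is \cite[Theorem 3.8]{BHK}. It is proved there from vertex cover in subdivided cubic graphs, using a path decomposition and a gadget on eleven vertices. We keep only five vertices of that gadget, a path on four vertices with a common neighbour, and reduce from vertex cover in arbitrary graphs. Before giving the proof, we recall from \cite[Section 3]{BHK} how partial orientations come in.

\begin{corollary}
Given a graph $H$ and an integer $t$, it is NP-hard to decide whether $H$ has a 2-strong partial orientation with at least $t$ arcs. The same is true with 2-arc-strong in place of 2-strong.
\end{corollary}
\begin{proof}
Let $H$ be 3-connected and let $H'$ arise by doubling a set $F$ of edges. If $H'$ is 4-edge-connected, then it has a 2-strong orientation by Theorem \ref{thm:thomassen}. Replacing the two copies of each edge of $F$ by one undirected edge gives a 2-strong, and hence 2-arc-strong, partial orientation of $H$ with $|E(H)|-|F|$ arcs. Conversely, suppose that a 2-arc-strong partial orientation of $H$ leaves exactly the edges of $F$ undirected. Replacing them by digons gives an orientation of $H'$ in which every cut has at least two arcs in each direction, so $H'$ is 4-edge-connected. Now apply Theorem \ref{thm:4eda} with $t=|E(H)|-k$.
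\end{proof}

\subsection{The construction and its small cuts}
A {\bf vertex cover} of a graph is a set of vertices that meets every edge. Deciding whether a simple graph $G$ has a vertex cover of size at most $k$ is NP-hard \cite{K}. We may assume that $G$ has no isolated vertices, and we put $m=|E(G)|$. The simple graph $H$ is the edge-disjoint union of the following pieces:
\begin{itemize}
\item A complete graph on $Y=\{y_1,\ldots,y_5\}$.
\item For every $u\in V(G)$, a path $P_u$ from $y_1$ to $y_2$ with $4d_G(u)$ new inner vertices. These are divided into groups $Q_{u,e}$ of four consecutive vertices, one group for each edge $e$ at $u$.
\item For every $e=uv\in E(G)$, a tree $T_e$ with three new vertices $z_e,h_{u,e},h_{v,e}$. In it, $z_e$ is joined to $y_3$, $h_{u,e}$ and $h_{v,e}$, and $h_{w,e}$ is joined to the four vertices of $Q_{w,e}$ for $w\in\{u,v\}$.
\end{itemize}
We call the sets $B_{u,e}=Q_{u,e}\cup\{h_{u,e}\}$ {\bf blocks}. As usual, $\delta(Z)$ is the set of edges of $H$ with exactly one end in $Z$.

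\begin{lemma}\label{lem:cuts}
$H$ is 3-connected. Its cuts with at most three edges are the cuts $\delta(Z)$ where $Z$ is a block, a single vertex $z_e$ or a single inner vertex of a path $P_u$.
\end{lemma}
\begin{proof}
Every vertex outside $Y$ has paths to $y_1$, $y_2$ and $y_3$ that share only this vertex. For a vertex of $B_{u,e}$, follow $P_u$ in both directions (starting from the first and the last vertex of $Q_{u,e}$ in the case of $h_{u,e}$), and reach $y_3$ in $T_e$. For $z_e$ with $e=uv$, use $h_{u,e}$ and $P_u$, then $h_{v,e}$ and $P_v$, and the edge $z_ey_3$. As $Y$ is a clique, $H$ stays connected when at most two vertices are deleted.

The listed cuts have three edges each. Now let $\emptyset\neq Z\subsetneq V(H)$ with $|\delta(Z)|\leq 3$. Since $K_5$ is 4-edge-connected, we may assume that $Z\cap Y=\emptyset$. Then each path $P_u$ that meets $Z$ has at least two edges in $\delta(Z)$, and each tree $T_e$ that meets $Z$ has at least one.

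Suppose that $Z$ meets no path $P_u$. Then it contains no vertex $h_{u,e}$, as such a vertex would contribute four edges. The vertices $z_e$ are pairwise nonadjacent and have degree three, so $Z=\{z_e\}$ for some $e$. Suppose now that $Z$ meets a path. Every vertex outside $Y$ lies in a tree, so $Z$ meets exactly one path and is contained in a single tree $T_e$, which has exactly one edge in $\delta(Z)$. This edge is not $z_ey_3$, since otherwise $Z$ would meet two paths. Hence $Z$ is a block or a single inner vertex of a path.
\end{proof}

\subsection{The reduction}
\begin{proof}[Proof of Theorem \ref{thm:4eda}]
Call $F\subseteq E(H)$ {\bf feasible} if it meets all the cuts listed in Lemma \ref{lem:cuts}. These are exactly the sets whose doubling makes $H$ 4-edge-connected. We show that $G$ has a vertex cover of size at most $k$ if and only if there is a feasible set of size at most $5m+k$. Number the edges along each $P_u$ by $0,1,\ldots,4d_G(u)$. Every inner vertex is incident with one even and one odd edge, and both edges of $P_u$ in $\delta(B_{u,e})$ are even.

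Let $S$ be a vertex cover. Take the $2d_G(u)+1$ even edges of $P_u$ for $u\in S$, and the $2d_G(u)$ odd edges for $u\notin S$. For every $e\in E(G)$, take one edge $z_eh_{u,e}$, where $u$ is the end of $e$ outside $S$ if there is one, and either end otherwise. These $5m+|S|$ edges form a feasible set.

Conversely, let $F$ be feasible with $|F|\leq 5m+k$. Let $F_u$ be the set of edges of $F$ incident with an inner vertex of $P_u$, and let $F_e$ be the set of those incident with $z_e$. These sets are pairwise disjoint, and
\[
|F_u|\geq 2d_G(u)\quad\text{for } u\in V(G),\qquad\qquad |F_e|\geq 1\quad\text{for } e\in E(G).
\]
The right-hand sides add up to $5m$, so at most $k$ of these inequalities are strict. If equality holds for $u$, then $F_u$ is a perfect matching of the inner vertices of $P_u$ and so consists of the odd edges. As $F$ meets $\delta(B_{u,e})$, it then contains $z_eh_{u,e}$ for every edge $e$ at $u$. Thus, for each edge $e=uv$ of $G$, the inequality is strict for at least one of $u$, $v$ and $e$. We obtain a vertex cover of size at most $k$ by taking every vertex with a strict inequality and one end of every edge with a strict inequality.
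\end{proof}

\section{Deorientations}\label{sec:deor}
To {\bf deorient} an arc is to turn it into an undirected edge. Deorienting a set $F$ of arcs of $D$ gives an $\ell$-strong mixed graph exactly when $D+\overleftarrow{F}$ is $\ell$-strong. For $\ell=1$, a smallest such set can be found in polynomial time, see \cite[Section 13.1]{BG}. The problem is shown to be NP-hard for $\ell\geq 3$ in \cite[Theorem 4.7]{BHK}, and the case $\ell=2$ is posed as \cite[Problem 4.2]{BHK}. Lemmas \ref{lem:yes} and \ref{lem:no} settle this case, and larger $\ell$ follow by adding universal vertices as in \cite{BHK}.

\begin{theorem}
Let $\ell\geq 2$ be fixed. Given a digraph and an integer $k$, it is NP-hard to decide whether deorienting at most $k$ arcs can make the digraph $\ell$-strong. The same is true with reversing in place of deorienting.
\end{theorem}
\begin{proof}
Take $\Phi$, $D$ and $k$ from Section \ref{sec:construction}. Form $D_\ell$ from $D$ by adding a set $U$ of $\ell-2$ new vertices, each joined by a digon to every other vertex.

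If $\Phi$ is satisfiable, reverse the $k$ arcs given by Lemma \ref{lem:yes}. A deletion of fewer than $\ell$ vertices either spares a vertex of $U$ or removes at most one vertex of $D$, and in both cases the remainder is strong. So reversing these arcs makes $D_\ell$ $\ell$-strong, and hence so does deorienting them.

Conversely, suppose that reversing or deorienting a set $F$ of at most $k$ arcs makes $D_\ell$ $\ell$-strong. In both cases $D_\ell+\overleftarrow{F}$ is $\ell$-strong. Deleting $U$ shows that $D+\overleftarrow{F'}$ is 2-strong for $F'=F\cap A(D)$, so $\Phi$ is satisfiable by Lemma \ref{lem:no}.
\end{proof}

Our reduction does not decide the corresponding question for $\ell$-arc-strong deorientations \cite[Problem 4.3]{BHK}. We have also not treated the variants on approximation and on acyclic inputs that are mentioned in remarks in \cite{BHK}.

\end{document}
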